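\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=25cm]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\Om{\Omega}

\title{An elementary construction of domains of discontinuity\\
for Lorentzian affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a group of affine Lorentzian
transformations with faithful convex-cocompact linear part has a nonempty
domain of proper discontinuity.
\end{abstract}

\section{Introduction}

Margulis \cite{Margulis} discovered that nonabelian free groups can act
properly discontinuously on $\R^3$ by affine Lorentzian transformations; the
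theory which grew out of his examples is surveyed in \cite{DDGS}. Properness on
the whole space is a restrictive condition, and Kapovich and Leeb \cite{KL}
asked when a discrete affine group acts properly on at least some nonempty open
set. For Lorentzian groups they obtained the following answer, which we reprove
here.

\begin{thm}\label{thm:main}
Let $\Ga<\R^n\rtimes O(n-1,1)$ be a subgroup whose linear part
$\ell:\Ga\to O(n-1,1)$ is injective and has convex-cocompact image. Then
$\R^{n-1,1}$ contains a nonempty $\Ga$-invariant open set on which $\Ga$ acts
properly discontinuously.
\end{thm}

When $\ell(\Ga)$ is a torsion-free uniform lattice in $SO_0(n-1,1)$, this is due
to Mess \cite{Mess} for $n=3$ and to Bonsante \cite{Bonsante} for all $n$; see
\cite{Choi,NS,Ablondi} for extensions to other convex cones. The earlier result
closest to Theorem \ref{thm:main} is that of Barbot
\cite[Theorem 4.25]{Barbot}, who constructed invariant convex domains for
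nonelementary torsion-free convex-cocompact subgroups of $SO_0(n-1,1)$.
The arguments of Mess, Bonsante, Barbot and Kapovich--Leeb all view the affine
action as a perturbation of the linear one and apply a stability theorem. Mess
and Bonsante use the stability of holonomies of geometric structures. Barbot
uses Sullivan's structural stability \cite{Sullivan} on the space of lightlike
hyperplanes. Kapovich and Leeb use the stability of Anosov representations in
$O(n,2)$, together with the domains of discontinuity in flag-manifolds from
\cite{KLP}.

The proof below needs no perturbation and no limit set, and it quotes none of
these results. We only keep track of the time coordinate. If $\ell(\ga)$ moves
the base-point of the hyperbolic space by the distance $r$, then the
translational part of $\ga$ contributes at most a constant times $e^r$ to this
coordinate (Section \ref{sec:cocycle}). Far enough inside the light cone, the
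linear part contributes a larger multiple of $e^r$, and this gives the theorem
(Section \ref{sec:main}). Torsion, elementary groups and time-reversing elements
require no separate treatment.

The idea of looking for the domain in the far future and the far past comes from
\cite{Mess,Bonsante,Barbot}. The way we shorten a group element in
Section \ref{sec:cocycle} is the one from the usual proof of the
\v{S}varc--Milnor lemma \cite[Proposition I.8.19]{BH}. Exponential estimates
along geodesics are also a familiar tool for handling translational parts,
cf.\ \cite{GLM,Choi}.

\section{Geometric preliminaries}\label{sec:prelim}

{\bf Lorentzian and hyperbolic spaces.} We assume that $n\ge2$, since otherwise
$\Ga$ is finite. Write vectors as $x=(\bar x,x_n)\in\R^{n-1}\times\R$, let
$|\cdot|$ be the Euclidean norm, and let
$\langle x,y\rangle=\bar x\cdot\bar y-x_ny_n$ be the Lorentzian form. Set
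$o=(0,1)$. The {\em time coordinate} is the linear function
$$
t(x)=x_n=-\langle x,o\rangle .
$$
The whole group $O(n-1,1)$ acts isometrically on the hyperbolic space
$\H^{n-1}=\{x:\langle x,x\rangle=-1\}/\pm1$, whose distance we denote by $d$.
If $A\in O(n-1,1)$ and $r=d(o,Ao)=d(o,A^{-1}o)$, then
$A^{-1}o=\pm(u\sinh r,\cosh r)$ for a unit vector $u\in\R^{n-1}$. Hence
$$
|t(Ax)|=|\langle x,A^{-1}o\rangle|=|x_n\cosh r-(\bar x\cdot u)\sinh r| .
$$
Since $\sinh r\le\frac12e^r\le\cosh r$ and $\sinh r+\cosh r=e^r$, we get, for
every $x\in\R^n$,
\begin{equation}\label{eq:linear}
\tfrac12\big(|x_n|-|\bar x|\big)\,e^{r}\ \le\ |t(Ax)|\ \le\ |x|\,e^{r}.
\end{equation}

\medskip
{\bf Convex-cocompactness.} A subgroup of $O(n-1,1)$ is {\em convex-cocompact}
if it is discrete and acts cocompactly on a nonempty invariant closed convex set
$C\subset\H^{n-1}$. From now on, $\Ga$ is as in Theorem \ref{thm:main} and $C$ is
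such a set for $\ell(\Ga)$. After conjugating $\Ga$ by an element of $O(n-1,1)$,
we may assume that $o\in C$. Put
$$
o_\ga=\ell(\ga)o\in\H^{n-1},\qquad r(\ga)=d(o,o_\ga),
$$
so that $d(o_\beta,o_\ga)=r(\beta^{-1}\ga)$. The hypotheses on $\Ga$ will be used
only through two properties:
\begin{itemize}
\item[(a)] For every $R$, the set $\{\ga\in\Ga: r(\ga)\le R\}$ is finite.
\item[(b)] There is $D\ge0$ such that, for every $\ga\in\Ga$, each point of the
geodesic segment $[o,o_\ga]$ is at distance at most $D$ from some $o_\beta$,
$\beta\in\Ga$.
\end{itemize}
Property (a) holds because $\ell$ is injective with discrete image and
$\{A: d(o,Ao)\le R\}$ is compact. Property (b) holds because $[o,o_\ga]\subset C$
and the action on $C$ is cocompact.

\medskip
{\bf Affine actions.} We write $\ga x=\ell(\ga)x+c(\ga)$ for $\ga\in\Ga$ and
$x\in\R^n$. The translational parts satisfy the cocycle identity
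\begin{equation}\label{eq:cocycle}
c(\beta\si)=c(\beta)+\ell(\beta)c(\si).
\end{equation}
The action on an invariant open set $\Om$ is {\em properly discontinuous} if,
for each compact $K\subset\Om$, only finitely many $\ga\in\Ga$ satisfy
$\ga K\cap K\ne\emptyset$.

\section{Growth of the cocycle}\label{sec:cocycle}

By (a), the set $S=\{\si\in\Ga: r(\si)\le 2D+1\}$ is finite. Let
$M=\max_{\si\in S}|c(\si)|$.

\begin{lem}\label{lem:growth}
For every $\ga\in\Ga$ we have $|t(c(\ga))|\le Me^{r(\ga)}$.
\end{lem}

\begin{proof}
We use induction on the integer part of $r(\ga)$. The inequality is clear for
$\ga\in S$. If $\ga\notin S$, take the point of $[o,o_\ga]$ at distance $D+1$
from $o_\ga$, and use (b) to find $o_\beta$ at distance at most $D$ from it. The
triangle inequality gives
$$
r(\beta)\le r(\ga)-1\qquad\hbox{and}\qquad d(o_\beta,o_\ga)\le 2D+1 .
$$
So the induction hypothesis applies to $\beta$, and $\si=\beta^{-1}\ga$ lies in
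$S$. By \eqref{eq:cocycle} and the upper bound in \eqref{eq:linear},
$$
|t(c(\ga))|\le|t(c(\beta))|+|t(\ell(\beta)c(\si))|
\le 2Me^{r(\beta)}\le Me^{r(\ga)},
$$
where the last step uses $2<e$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Consider the sets
$$
U=\{x\in\R^n: |x_n|-|\bar x|>2M+2\},\qquad \Om=\bigcup_{\beta\in\Ga}\beta U .
$$
Clearly $\Om$ is nonempty, open and $\Ga$-invariant. For $x\in U$ and
$\ga\in\Ga$, the lower bound in \eqref{eq:linear} and Lemma \ref{lem:growth}
yield
\begin{equation}\label{eq:escape}
|t(\ga x)|\ge|t(\ell(\ga)x)|-|t(c(\ga))|
\ge(M+1)e^{r(\ga)}-Me^{r(\ga)}=e^{r(\ga)} .
\end{equation}

Let $K\subset\Om$ be compact. Choose a finite set $B\subset\Ga$ with
$K\subset\bigcup_{\beta\in B}\beta U$, and a number $T$ with $|t|\le T$ on $K$.
If $\ga K\cap K\ne\emptyset$, then $\ga\beta x\in K$ for some $\beta\in B$ and
$x\in U$, and \eqref{eq:escape} gives $e^{r(\ga\beta)}\le T$. By (a), this leaves
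finitely many possibilities for $\ga\beta$, and hence for $\ga$. Thus $\Ga$ acts
properly discontinuously on $\Om$, and Theorem \ref{thm:main} is proved. \qed

\begin{rem}
If $\ell(\Ga)$ preserves the time orientation, the same estimate produces a
convex domain, as in \cite{Mess,Bonsante,Barbot}. Let $U^+=U\cap\{t>0\}$, which
is a translate of the open future cone. For $x\in U^+$ we have
$t(\ell(\ga)x)>0$, so \eqref{eq:escape} becomes $t(\ga x)\ge e^{r(\ga)}$. The
convex hull $\Om^+$ of $\Ga U^+$ is therefore contained in $\{t\ge1\}$. It is
open, $\Ga$-invariant and stable under future timelike translations. A compact
set $K\subset\Om^+$ lies in the convex hull of $\bigcup_{\beta\in B}\beta U^+$
for some finite $B\subset\Ga$, because these hulls form a directed open cover of
$\Om^+$. Since $t\circ\ga$ is affine,
$t\circ\ga\ge\min_{\beta\in B}e^{r(\ga\beta)}$ on $K$. As above, it follows that
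$\Ga$ acts properly discontinuously on $\Om^+$.
\end{rem}

\end{document}
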